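\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\Ls}{\Lambda^{\sigma}}
\newcommand{\Cz}{\mathcal{C}}
\newcommand{\PV}{\mathop{\rm P.V.}}

\begin{document}

\title{\textbf{Classical solutions for the porous medium equation with fractional pressure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Caffarelli--V\'azquez equation
$$
\partial_tu=\nabla\cdot\big(u\,\nabla(-\Delta)^{-s}u\big)
$$
in $\ren$, for all $N\ge2$ and $0<s<1$. Its H\"older continuous weak
solutions are shown to be classical, and $C^\infty$ in space, wherever they
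are positive. We then prove that every smooth, integrable and positive datum,
of any size and with any rate of decay, gives a global classical solution,
which is unique among energy solutions. A single zero of the datum may produce
a singularity. As an application, the mean-field limit of particles with
super-Coulombic Riesz repulsion holds for all times when the initial density
is smooth and positive.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the regularity and uniqueness of solutions to
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\partial_tu=\nabla\cdot\big(u\,\nabla(-\Delta)^{-s}u\big),&\qquad x\in\ren,\ t>0,\\[3mm]
u(x,0)=f(x)\ge0,&\qquad x\in\ren,
\end{array}
\right.
\end{equation}
where $N\ge2$ and $0<s<1$. The density $u$ moves according to Darcy's law, and
the pressure is its Riesz potential. Caffarelli and V\'azquez \cite{CV}
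constructed weak solutions and proved that they propagate with finite speed.
Boundedness and H\"older continuity were obtained in \cite{CSV}, \cite{CV2};
see also \cite{ITV}. Across the free boundary one cannot go beyond H\"older
continuity, as the self-similar solutions with profile $(1-|x|^2)_+^{1-s}$
show \cite{BIK}.

This theory leaves two basic questions open. Are weak solutions classical in
the set where they are positive? Do smooth positive data stay smooth for all
times? The second question is tied to uniqueness, since the equation has no
comparison principle and the known stability estimate \cite{Duerinckx} needs a
Lipschitz velocity.

Much more is known in one dimension. There the primitive of $u$ is a viscosity
solution \cite{BKM}. Global regularity for positive data was proved for
$s=1/2$ by Castro and C\'ordoba \cite{CC}, and for periodic data, which are
bounded away from zero, it follows from the work on the Euler alignment system
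in \cite{DKRT}, \cite{ST}. For $N\ge2$, as far as we know, classical solutions
with large data have been obtained only for a short time, by Choi and Jeong
\cite{CJ}, or after adding a linear diffusion to the equation \cite{CRS}. We
answer both questions in the affirmative, for every $N\ge2$ and $0<s<1$.

Our starting point is the method used by de Pablo, Quir\'os, Rodr\'{\i}guez and
V\'azquez \cite{PQRV} to prove smoothness for the equation
$\partial_tu+(-\Delta)^{1/2}\log(1+u)=0$. It builds on \cite{CaVa} and was
extended in \cite{VPQR}. One freezes the diffusivity at a point, which gives a
fractional heat equation with a source that is \emph{quadratic} in the
oscillation of $u$. The H\"older exponent of the solution is thereby doubled.

Two obstacles appear when this is tried on \eqref{eq:main}. First, the
equation contains a drift of the same strength as the diffusion, and for
$s<1/2$ the velocity of a H\"older continuous density is in general only a
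distribution. We freeze the equation at each dyadic frequency, and we use the
antisymmetry of the force to keep the remainder quadratic. Second, an
integrable density tends to zero at infinity, so the equation is never
uniformly parabolic, even when $f>0$. The frozen equation shows that a
solution remains smooth as long as it satisfies a Harnack type inequality,
\begin{equation}\label{eq:harnack}
u(y,t)\le(1+\delta)\,u(x,t)+A|x-y|^2,
\end{equation}
with $\delta$ small and $A$ finite. This condition makes sense down to the
vacuum. The most delicate part of the paper is the proof that it cannot be lost
in finite time if $f>0$, however close to zero $f$ may come.

We borrow several other ideas. Dyadic versions of the passage from H\"older
continuity to smoothness appear in \cite{CW}, \cite{WZ}. Condition
\eqref{eq:harnack} is a degenerate relative of the ``only small shocks''
condition of \cite{CoVi}. Our two-point barriers descend from \cite{KNV}. The
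control of the drift by the diffusion at a contact point is used in \cite{CV}
and \cite{Kiselev}.

Problem \eqref{eq:main} also describes a large number of particles that repel
each other through the potential $|x|^{2s-N}$. Serfaty \cite{Serfaty} justified
this limit on any time interval on which \eqref{eq:main} has a sufficiently
regular solution. Our results provide such a solution for all times.

We do not study the free boundary. For data that vanish somewhere, our
uniqueness result holds only as long as the solution remains classical.

\section{Preliminaries and main results}\label{sec:main}

We write $\sigma=2-2s\in(0,2)$ and $\Ls=(-\Delta)^{\sigma/2}$, so that
\begin{equation}\label{eq:riesz}
\Ls g(x)=C_{N,\sigma}\PV\int_{\ren}\frac{g(x)-g(x+z)}{|z|^{N+\sigma}}\,dz.
\end{equation}
The velocity generated by a density $g$ is
\begin{equation}\label{eq:V}
Vg=-\nabla(-\Delta)^{-s}g=\PV K*g,\qquad
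K(z)=\frac{C_{N,\sigma}}{\sigma}\,\frac{z}{|z|^{N+\sigma}},
\end{equation}
and $\nabla\cdot Vg=\Ls g$. The equation reads $\partial_tu=Q(u)$, where
\begin{equation}\label{eq:Q}
Q(g)=-\nabla\cdot(g\,Vg)=-Vg\cdot\nabla g-g\,\Ls g.
\end{equation}
Since $K$ is odd, for $\phi$ in the Schwartz class we have
\begin{equation}\label{eq:weakQ}
\langle Q(g),\phi\rangle=\frac12\iint K(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)\,g(x)g(y)\,dxdy.
\end{equation}
This formula defines $Q(g)$ for every $g\in L^1\cap L^\infty$, and gives
$|\langle Q(g),\phi\rangle|\le C\|g\|_{L^1\cap L^\infty}^2\|\phi\|_{C^2}$. By
mollification, it agrees with $-\nabla\cdot(g\,Vg)$ whenever $Vg$ is locally
integrable. The kernel in \eqref{eq:weakQ} is the sum of an integrable
function and a continuous function vanishing at infinity. Hence, on bounded
subsets of $L^1\cap L^\infty$, the map $Q$ is continuous for the convergence of
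distributions.

\begin{Definition}
A function $u\ge0$ is a \emph{weak solution} to \eqref{eq:main} in $[0,T)$ if:
\begin{itemize}
\item $u(\cdot,t)$ is bounded in $L^1\cap L^\infty$ for $0\le t<T$, and $u(\cdot,0)=f$;
\item for every Schwartz function $\phi$, the map $t\mapsto\int u\phi$ is $C^1$
in $[0,T)$, with derivative $\langle Q(u),\phi\rangle$.
\end{itemize}
It is an \emph{energy solution} if also $Vu\in L^2(\ren\times(0,T'))$ for all $T'<T$.
\end{Definition}

Observe that $L^1\cap L^\infty\subset\dot H^{-s}\cap L^2$, because $N\ge2$, and
that $\|Vg\|_2=\|g\|_{\dot H^{1-2s}}$. Thus every weak solution is an energy
solution if $s\ge1/2$. For $s<1/2$ it is enough that
$u\in L^2((0,T):\dot H^{1-s})$, which is the basic estimate of \cite{CV}. We
quote the known theory in the following form.

\begin{Theorem}[\cite{CV}, \cite{CSV}, \cite{CV2}]\label{th:known}
For every $0\le f\in L^1(\ren)$, problem \eqref{eq:main} has a solution which
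is a weak solution in $[\tau,\infty)$ for each $\tau>0$, and is locally H\"older
continuous in $\ren\times(0,\infty)$. If $f$ is bounded and decays
exponentially, it is an energy solution in $[0,\infty)$. In that case its
H\"older exponent and norm on a compact subset of $\ren\times(0,\infty)$ depend
only on the subset, on $N$ and $s$, and on upper bounds for $\|f\|_1$ and
$\|f\|_\infty$.
\end{Theorem}

Our first result applies to all these solutions, with $G=\{u>0,\ t>0\}$.

\begin{Theorem}\label{th:interior}
Let $u$ be a weak solution which is positive and locally H\"older continuous in
an open set $G\subset\ren\times(0,T)$. Then $\nabla^ku$ and
$\partial_t\nabla^ku$ exist and are continuous in $G$ for every $k\ge0$, and
the equation holds at every point of $G$.
\end{Theorem}

For the global theory we use the spaces $C^\beta=C^\beta(\ren)$ of functions
with finite global H\"older norm, where $\beta$ is not an integer.

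\begin{Definition}
A weak solution in $[0,T)$ is a \emph{classical solution} if, for some
$\beta>2$, it is bounded in $C^\beta$ on $[0,T']$ for all $T'<T$.
\end{Definition}

Let $u$ be a classical solution. In $\ren\times[0,T']$ the functions
$\nabla^2u$, $Vu$, $\nabla Vu$ and $\partial_tu$ are bounded and continuous.
Being integrable in $x$ and Lipschitz in $(x,t)$, $u$ tends to zero as
$|x|\to\infty$, uniformly in $[0,T']$. By interpolation the same is true of
$\nabla u$ and $\nabla^2u$, and hence of $\nabla Vu$. The mass is conserved,
and $u\le\|f\|_\infty$, because $Q(u)\le0$ at a maximum. Along the flow
$X'=Vu(X,t)$ we have
\begin{equation}\label{eq:flow}
u(X(t),t)=f(X(0))\exp\Big(-\int_0^t\Ls u(X(\tau),\tau)\,d\tau\Big).
\end{equation}
Finally, $\|\nabla u\|_2^2\le\|u\|_1\|\Delta u\|_\infty$, so $u$ is an energy
solution.

The next theorem is our main result. Its proof does not use
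Theorem~\ref{th:known}.

\begin{Theorem}\label{th:global}
Let $f\in L^1\cap C^\beta$, $\beta>2$, be positive in $\ren$. Then problem
\eqref{eq:main} has a classical solution $u$ in $[0,\infty)$, and:
\begin{enumerate}
\item[\rm(i)] $u$ is the only energy solution with datum $f$;
\item[\rm(ii)] $\|u(\cdot,t)\|_{C^\beta}$ and $\|\nabla Vu(\cdot,t)\|_\infty$ are
bounded on bounded time intervals;
\item[\rm(iii)] $u>0$ in $\ren\times[0,\infty)$;
\item[\rm(iv)] $u(\cdot,t)\in C^\infty(\ren)$ for every $t>0$;
\item[\rm(v)] if all the derivatives of $f$ are bounded, then
$u\in C^\infty(\ren\times[0,\infty))$.
\end{enumerate}
\end{Theorem}

The positivity assumption cannot be relaxed, even at one point.

\begin{Theorem}\label{th:zero}
There are Schwartz functions $f$, positive in $\ren\setminus\{0\}$, for which
problem \eqref{eq:main} has no global classical solution.
\end{Theorem}

\noindent\emph{Notation.} We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and
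$M=\|f\|_\infty$. We fix a smooth radial function $0\le\chi\le1$, equal to $1$
in $B_{1/2}$ and supported in $B_1$. The velocity truncated at scale $\rho$ is
$$
V_\rho g=\big((1-\chi(\cdot/\rho))K\big)*g.
$$

{\sc Plan of the paper.} Uniqueness is proved in Section~\ref{sec:uniq}.
Section~\ref{sec:frozen} contains the estimate for the frozen equation. It
yields Theorem~\ref{th:interior} in Section~\ref{sec:interior}, and local
existence together with the criterion \eqref{eq:harnack} in
Section~\ref{sec:local}. In Section~\ref{sec:global} we establish
\eqref{eq:harnack} for positive data and prove Theorems~\ref{th:global}
and~\ref{th:zero}. Section~\ref{sec:particles} gives the application to
particle systems. An appendix recalls an inequality for nonnegative functions.

\section{Uniqueness}\label{sec:uniq}

The following estimate is essentially the one in \cite{Duerinckx}. We prove it
in our class of solutions.

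\begin{Theorem}\label{th:stability}
Let $u$ be a classical solution and $\widetilde u$ an energy solution in
$[0,T)$, with data $f$ and $\widetilde f$. Then, for $t<T$,
$$
\|(u-\widetilde u)(\cdot,t)\|_{\dot H^{-s}}\le\|f-\widetilde f\|_{\dot H^{-s}}
\exp\Big(C\int_0^t\|\nabla Vu(\cdot,\tau)\|_\infty\,d\tau\Big).
$$
\end{Theorem}

\noindent{\it Proof.} Let $w=u-\widetilde u$, $q=(-\Delta)^{-s}w$ and $v=Vu$.
Then $\partial_tw=\nabla\cdot(\widetilde u\nabla q-wv)$, and both the flux and
$\nabla q$ belong to $L^2(\ren\times(0,t))$. We restrict the equation to the
frequencies $1/n\le|\xi|\le n$, multiply by $q$, and let $n\to\infty$. This
gives
$$
\frac12\|w(\cdot,t)\|_{\dot H^{-s}}^2-\frac12\|w(\cdot,0)\|_{\dot H^{-s}}^2
=\int_0^t\!\!\int\big(w\,v\cdot\nabla q-\widetilde u\,|\nabla q|^2\big).
$$
If $q$ is a Schwartz function, then
$$
\int(-\Delta)^sq\;v\cdot\nabla q=\frac{C_{N,2s}}4\iint
\frac{\big(v(x)\cdot\nabla_x+v(y)\cdot\nabla_y\big)(q(x)-q(y))^2}{|x-y|^{N+2s}}\,dxdy.
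$$
An integration by parts bounds the right-hand side by
$C\|\nabla v\|_\infty\|q\|_{\dot H^s}^2$. By density the bound holds for
$q\in\dot H^s\cap\dot H^{2s}\cap\dot H^1$, which is our case for almost every
time. Since $\|q\|_{\dot H^s}=\|w\|_{\dot H^{-s}}$, Gronwall's lemma ends the
proof. \qed

\section{The frozen equation}\label{sec:frozen}

Let $\varphi$ be a radial Schwartz function with $\widehat\varphi=1$ for
$|\xi|\le1$ and $\widehat\varphi=0$ for $|\xi|\ge2$. We put
$\varphi_j(x)=2^{jN}\varphi(2^jx)$, $S_jg=\varphi_j*g$ and $P_j=S_j-S_{j-1}$.
The spectrum of $P_jg$ lies in $2^{j-1}\le|\xi|\le2^{j+1}$. For $\beta>0$, the
space $\Cz^\beta$ is defined by the norm
$$
\|g\|_{\Cz^\beta}=\max\Big\{\|g\|_\infty,\ \sup_{j\ge1}2^{j\beta}\|P_jg\|_\infty\Big\}.
$$
It coincides with $C^\beta$ when $\beta$ is not an integer; see \cite{BCD}. For
$j\ge1$ we have
\begin{equation}\label{eq:tail}
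\|g-S_{j-4}g\|_\infty\le C2^{-j\beta}\|g\|_{\Cz^\beta}.
\end{equation}
If $b$ and all its derivatives are bounded, then also
\begin{equation}\label{eq:comm}
\|P_j(bg)-bP_jg\|_\infty+2^{-j}\|\nabla P_j(bg)-b\nabla P_jg\|_\infty
\le C2^{-j(\beta+1)}\|g\|_{\Cz^\beta}.
\end{equation}
Indeed, the contribution of $g-S_{j-4}g$ is controlled by \eqref{eq:tail} and
the Lipschitz norm of $b$. That of $S_{j-4}g$ involves only $b-S_{j-4}b$, which
is smaller than any power of $2^{-j}$.

We now freeze the diffusivity at the value $g(x)$. As in \cite{PQRV}, the error
is the product of two oscillations of $g$. One of them is measured around the
point $x$, by means of
$$
\Omega_j(g,x)=\int_{\ren}\frac{|g(x+z)-g(x)|}{(2^{-j}+|z|)^{N+\sigma}}\,dz.
$$

\begin{Lemma}\label{lem:frozen}
There is a constant $C=C(N,\sigma)$ such that, for every continuous
$g\in L^1\cap L^\infty$, every $j\in\mathbb{Z}$ and every $x\in\ren$,
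$$
\big|P_jQ(g)+VS_{j-4}g\cdot\nabla P_jg+g\,\Ls P_jg\big|(x)
\le C\,\Omega_j(g,x)\,\|g-S_{j-4}g\|_\infty.
$$
\end{Lemma}

\noindent{\it Proof.} By scaling and translation we may take $j=0$ and $x=0$.
Let $\Omega=\Omega_0(g,0)$, $\overline g=S_{-4}g$ and $w=g-\overline g$, and let
$\psi$ be the kernel of $P_0$. The spectrum of $\overline g$ lies in
$|\xi|\le1/8$, that of $w$ lies in $|\xi|\ge1/16$, and $P_0w=P_0g$.

The kernels $\varphi_{-4}$ and $\nabla V\varphi_{-4}$ are
$O(\langle z\rangle^{-N-\sigma})$, and their integrals are $1$ and $0$
respectively. Convolving them with $g-g(0)$ we get
\begin{equation}\label{eq:low}
|\overline g(y)-g(0)|+|\nabla V\overline g(y)|\le C\langle y\rangle^{N+\sigma}\,\Omega.
\end{equation}
Since $|w|\le|g-g(0)|+|\overline g-g(0)|$, it follows that
\begin{equation}\label{eq:high}
\int|w(y)|\,\langle y\rangle^{-2N-3}\,dy\le C\,\Omega.
\end{equation}
Expanding the quadratic form \eqref{eq:weakQ},
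$$
P_0Q(g)(0)=\langle Q(\overline g),\psi\rangle
+\underbrace{\int w\,V\overline g\cdot\nabla\psi}_{I_1}
+\underbrace{\langle Vw,\overline g\,\nabla\psi\rangle}_{I_2}
+\underbrace{\langle Q(w),\psi\rangle}_{I_3}.
$$
The first term vanishes, because the spectrum of $Q(\overline g)$ lies in
$|\xi|\le1/4$.

\medskip
\noindent(i) \emph{The drift.} In $I_1$ we replace $V\overline g(y)$ by
$V\overline g(0)$. By \eqref{eq:low},
$$
I_1=-V\overline g(0)\cdot\nabla P_0g(0)+O(\Omega\|w\|_\infty).
$$

\noindent(ii) \emph{The diffusion.} The spectrum of $\overline g\,\nabla\psi$ lies
in $|\xi|\le4$, so in $I_2$ we may replace $w$ by $S_2w$. This function has its
spectrum in a fixed annulus, whence $\|VS_2w\|_\infty\le C\|w\|_\infty$. We next
replace $\overline g(y)$ by $g(0)$, using \eqref{eq:low}, and obtain
$$
I_2=-g(0)\,\Ls P_0g(0)+O(\Omega\|w\|_\infty).
$$

\noindent(iii) \emph{The quadratic remainder.} We write $K=\chi K+K_1$ in
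\eqref{eq:weakQ}. Since
$$
|(\chi K)(y-z)|\,|\nabla\psi(y)-\nabla\psi(z)|
\le C\langle y\rangle^{-2N-3}\,\chi(y-z)\,|y-z|^{2-N-\sigma}
$$
and $\sigma<2$, estimate \eqref{eq:high} shows that $\chi K$ contributes
$O(\Omega\|w\|_\infty)$ to $I_3$. The contribution of $K_1$ is
$\int w\,\nabla\psi\cdot(K_1*w)$. As $S_{-5}w=0$, we have
$K_1*w=(K_1-S_{-5}K_1)*w$. The last kernel is integrable, because
$\nabla K_1\in L^1$. Hence $\|K_1*w\|_\infty\le C\|w\|_\infty$, and
\eqref{eq:high} applies again. \qed

To exploit the diffusion term we use a device of \cite{WZ}. Fix an even Schwartz
function $\eta\ge0$ with $\int\eta=1$ and spectrum in $|\xi|<1/2$. Let
$\eta_j(x)=2^{jN}\eta(2^jx)$, so that $\eta_j*P_jg=0$. For every real $j$ we have
$\eta_j(z)\le C2^{-j\sigma}|z|^{-N-\sigma}$. Therefore, by \eqref{eq:riesz}, if a
bounded $C^2$ function $h$ attains its global maximum at $x$, then
\begin{equation}\label{eq:max}
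\Ls h(x)\ge c_0\,2^{j\sigma}\big(h(x)-\eta_j*h(x)\big),\qquad c_0=c_0(N,\sigma)>0.
\end{equation}

\section{Regularity in the positivity set}\label{sec:interior}

\noindent{\it Proof of Theorem~\ref{th:interior}.} The statement is local, so we
may assume that $u$ is H\"older continuous in $G$ with an exponent
$\alpha<\min\{1,\sigma\}$. Let us say that $u$ has regularity $\beta$ if
$\zeta u$ is bounded in $\Cz^\beta$, uniformly in $t$, for every
$\zeta\in C_0^\infty(G)$. We know that $u$ has regularity $\alpha$. We show that
regularity $\beta$ implies regularity $\beta+\alpha$. The first application
doubles the exponent, and the following ones give all the derivatives.

\medskip
\noindent{\sc Step 1:} \emph{Localization.}
Consider concentric balls and a compact interval $I$ with
$\overline{B_{4\rho}}\times I\subset G$. Take
$\zeta_1\in C_0^\infty(B_{4\rho})$ equal to $1$ in $B_{3\rho}$, and
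$\zeta_2\in C_0^\infty(B_{3\rho})$ equal to $1$ in $B_{2\rho}$. We define
$$
g=\zeta_1u,\qquad b=\zeta_2V(u-g).
$$
Since $u-g$ vanishes in $B_{3\rho}$, has bounded mass and is weakly continuous in
time, $b$ and all its space derivatives are bounded and continuous in
$\ren\times I$. By \eqref{eq:weakQ}, the distribution
$$
E=\partial_tg-Q(g)+\nabla\cdot(gb)=\zeta_1Q(u)-Q(g)+\nabla\cdot(gb)
$$
vanishes in $B_{2\rho}$ and satisfies
$|\langle E,\phi\rangle|\le C\|\phi\|_{C^2}$. Hence $P_jE$ is smaller than any
power of $2^{-j}$ in $B_\rho\times I$.

The H\"older continuity of $g$ gives $\Omega_j(g,x)\le C2^{j(\sigma-\alpha)}$.
From Lemma~\ref{lem:frozen}, \eqref{eq:tail} and \eqref{eq:comm} we get, for
$j\ge1$,
\begin{equation}\label{eq:loc}
\big|\partial_tP_jg+b_j\cdot\nabla P_jg+u\,\Ls P_jg\big|\le C2^{j(\sigma-\alpha-\beta)}
\quad\text{in }B_\rho\times I,
\end{equation}
where $b_j=VS_{j-4}g+b$. Since $\alpha<\min\{1,\sigma\}$, this drift satisfies
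$$
\|b_j\|_\infty\le C+C\sum_{k=0}^j2^{k(\sigma-1)}\le C2^{j(\sigma-\alpha)}.
$$

\noindent{\sc Step 2:} \emph{Gain of regularity.}
Let $\zeta$ be smooth and compactly supported in the interior of
$B_\rho\times I$, and put $h=\zeta P_jg$. We have
$\|P_jg\|_\infty\le C2^{-j\beta}$ and $\|\nabla P_jg\|_\infty\le C2^{j(1-\beta)}$.
The product rule for \eqref{eq:riesz} then gives
$$
|\Ls h-\zeta\Ls P_jg|\le C2^{-j\beta}\Big(1+\int\frac{\min\{1,|z|\}\min\{1,2^j|z|\}}{|z|^{N+\sigma}}\,dz\Big)
\le C2^{j(\sigma-\alpha-\beta)}.
$$
The term $(\partial_t\zeta+b_j\cdot\nabla\zeta)P_jg$ obeys the same bound. Thus
\eqref{eq:loc} also holds with $h$ in place of $P_jg$. Moreover
$|\eta_j*h|\le C2^{-j(\beta+1)}$, because $\eta_j*P_jg=0$ and $\zeta$ is
Lipschitz.

If $h\not\equiv0$, consider a point where $|h|$ attains its maximum in space and
time. Changing the sign of $\zeta$, we may assume that $h>0$ there. At that point
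$\partial_th=0$ and $\nabla h=0$, so \eqref{eq:max} yields
$$
c_0\,u\,2^{j\sigma}\big(\|h\|_\infty-C2^{-j(\beta+1)}\big)\le C2^{j(\sigma-\alpha-\beta)}.
$$
As $u$ has a positive lower bound in $B_\rho\times I$, we get
$\|\zeta P_jg\|_\infty\le C2^{-j(\beta+\alpha)}$. By \eqref{eq:comm}, the samebound holds for $P_j(\zeta g)=P_j(\zeta u)$. A partition of unity shows that $u$
has regularity $\beta+\alpha$.

\medskip
\noindent{\sc Step 3:} \emph{Conclusion.}
By induction, all the space derivatives of $u$ are locally bounded in $G$. By
interpolation, they are continuous. In $B_{2\rho}\times I$ we have
$\partial_tu=Q(g)-\nabla\cdot(gb)$, and the right-hand side is now continuous,
together with all its space derivatives. \qed

\section{Existence of local classical solutions}\label{sec:local}

We turn to estimates that are uniform in $\ren$. The diffusivity now has no
positive lower bound. Under condition \eqref{eq:harnack}, however, the main part
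of the remainder in Lemma~\ref{lem:frozen} carries the same factor $u(x,t)$ as
the diffusion. We include a viscosity $\nu$, to be used in the construction of
solutions.

\begin{Proposition}\label{prop:criterion}
For every $\beta>2$ there are $\delta\in(0,1)$ and $C>0$, depending only on $N$,
$\sigma$ and $\beta$, with the following property. Let $\nu\ge0$, and let $u\ge0$
be a solution of $\partial_tu=\nu\Delta u+Q(u)$ in $[0,T']$, with datum $f$, that
is bounded in $L^1\cap C^\beta$. If \eqref{eq:harnack} holds for all
$x,y\in\ren$ and $t\le T'$, then
$$
\|u(\cdot,t)\|_{\Cz^\beta}\le e^{C(A+M)t}\,\|f\|_{\Cz^\beta},\qquad 0\le t\le T'.
$$
\end{Proposition}

\noindent{\it Proof.} As in Section~\ref{sec:main}, $u\le M$, and $u$ tends to
zero at infinity uniformly in time. Using \eqref{eq:harnack} in both directions,
we get $|u(y,t)-u(x,t)|\le\delta u(x,t)+\min\{A|x-y|^2,M\}$. Since
$0<\sigma<2$,
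$$
\Omega_j(u(\cdot,t),x)\le C\big(\delta\,u(x,t)\,2^{j\sigma}+A+M\big).
$$
Given $\lambda>0$, let
$Y=\sup_{t\le T'}e^{-\lambda t}\|u(\cdot,t)\|_{\Cz^\beta}<\infty$. For each
$j\ge1$, the function $e^{-\lambda t}2^{j\beta}|P_ju|$ attains its maximum $Y_j$
at some point $(x,t)$. If $t=0$, then $Y_j\le\|f\|_{\Cz^\beta}$. If $t>0$, the
drift term vanishes at that point and the viscous term has a favourable sign.
Hence Lemma~\ref{lem:frozen}, \eqref{eq:tail} and \eqref{eq:max} give
$$
\big(\lambda+c_0\,u(x,t)2^{j\sigma}\big)Y_j\le C_1\big(\delta\,u(x,t)2^{j\sigma}+A+M\big)Y,
$$
with $C_1=C_1(N,\sigma,\beta)$. We choose $\delta\le c_0/(2C_1)$ and
$\lambda=2C_1(A+M)$, and obtain $Y_j\le Y/2$. Therefore
$Y\le\max\{\|f\|_{\Cz^\beta},Y/2\}$, which is the result. \qed

Local existence in Sobolev spaces is proved in \cite{CJ}. We need it in H\"older
spaces.

\begin{Proposition}\label{prop:local}
Let $0\le f\in L^1\cap C^\beta$, $\beta>2$. Problem \eqref{eq:main} has a unique
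classical solution that is locally bounded in $C^\beta$ on a maximal interval
$[0,T)$. If $T<\infty$, then $\|u(\cdot,t)\|_{C^\beta}\to\infty$ as $t\to T$.
\end{Proposition}

\noindent{\it Proof.} Let $\nu>0$. The quadratic maps $g\mapsto Q(g)$ and
$g\mapsto gVg$ are bounded from $L^1\cap C^\beta$ into
$\Cz^{\beta-\max\{1,\sigma\}}$ and into $L^1$, respectively. Since
$\max\{1,\sigma\}<2$, the contraction principle applied to Duhamel's formula
gives a solution of $\partial_tu=\nu\Delta u+Q(u)$ with datum $f$. It can be
continued as long as it is bounded in $L^1\cap C^\beta$. By \eqref{eq:Q} and the
linear maximum principle it is nonnegative, so its $L^1$ norm is constant.

By Lemma~\ref{lem:glaeser}, inequality \eqref{eq:harnack} holds in $[0,T']$ with
$A=\delta^{-1}\sup_{t\le T'}\|\nabla^2u\|_\infty$. The function
$t\mapsto\|\nabla^2u(\cdot,t)\|_\infty$ is continuous, by interpolation, and it
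is bounded by $C\|u(\cdot,t)\|_{\Cz^\beta}$. Proposition~\ref{prop:criterion} and
a continuity argument then show that
$$
\|u(\cdot,t)\|_{\Cz^\beta}\le2\|f\|_{\Cz^\beta}\quad\text{for }t\le c/\|f\|_{\Cz^\beta},
$$
where $c=c(N,\sigma,\beta)>0$. In this interval $\partial_tu$ is bounded
uniformly for $\nu\le1$. Letting $\nu\to0$ along a subsequence we obtain a
classical solution. It is unique by Theorem~\ref{th:stability}, and the last
assertion follows from the lower bound on the existence time. \qed

\section{Positivity and global existence}\label{sec:global}

Until the proof of Theorem~\ref{th:global} is complete, $u$ denotes a classical
solution in a \emph{finite} interval $[0,T)$ with datum $f>0$. By
\eqref{eq:flow}, $u>0$. Our goal is to prove \eqref{eq:harnack} for every
$\delta>0$, uniformly in $t<T$. We do so first for large $|x|$, and then on
bounded sets.

\subsection{Contact points}

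At a point where $u$ touches a barrier, the short-range part of the drift is
dominated by the diffusion. The long-range part of the diffusion is measured by
$$
\Theta_\rho g(x)=\rho^{-\sigma}g(x)+\int_{|z|>\rho/2}\frac{g(x+z)}{|z|^{N+\sigma}}\,dz.
$$

\begin{Lemma}\label{lem:contact}
Let $0\le g\in L^1\cap L^\infty$ be of class $C^2$, and let $x\in\ren$, $\rho>0$.
Assume that $\rho|\nabla g(x)|\le\sigma g(x)$ and that, for one choice of the
sign,
$$
\pm\big(g(x+z)-g(x)-z\cdot\nabla g(x)\big)\le g(x)\,|z|^2/\rho^2\quad\text{for }|z|\le\rho.
$$
Then, with the same sign and with $C=C(N,\sigma)$,
$$
\pm\big(Q(g)+V_\rho g\cdot\nabla g\big)(x)\le C\,g(x)\,\Theta_\rho g(x).
$$
\end{Lemma}

\noindent{\it Proof.} Let $D_z=g(x+z)-g(x)$. By \eqref{eq:riesz}--\eqref{eq:Q},
the quantity $(Q(g)+V_\rho g\cdot\nabla g)(x)$ equals $C_{N,\sigma}$ times
$$
\PV\int\chi(z/\rho)\Big(g(x)+\frac{z\cdot\nabla g(x)}\sigma\Big)\frac{D_z\,dz}{|z|^{N+\sigma}}
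+g(x)\int\big(1-\chi(z/\rho)\big)\frac{D_z\,dz}{|z|^{N+\sigma}}.
$$
The modulus of the second term is at most $Cg(x)\Theta_\rho g(x)$. In the first
term, the factor in parentheses lies between $0$ and $2g(x)$. We may therefore
replace $\pm D_z$ by its upper bound
$\pm z\cdot\nabla g(x)+g(x)|z|^2/\rho^2$. The resulting product is
$\pm g(x)\,z\cdot\nabla g(x)+O(g(x)^2|z|^2/\rho^2)$. The odd term has zero
principal value, and the rest contributes at most $Cg(x)^2\rho^{-\sigma}$. \qed

\begin{Lemma}\label{lem:decay}
We have $u(x,t)\to0$ as $|x|\to\infty$, uniformly in $0\le t<T$.
\end{Lemma}

\noindent{\it Proof.} Given $\varepsilon>0$, let
$\Phi=e^{\gamma t}(\varepsilon+C_\varepsilon e^{-\langle x\rangle})$, with
$C_\varepsilon$ so large that $f<\Phi(\cdot,0)$. If $u<\Phi$ fails in some
interval $[0,T']$, $T'<T$, there is a first contact point, since $u$ vanishes at
infinity uniformly in $[0,T']$. At that point $\partial_tu\ge\gamma u$.

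On the other hand, $|\nabla\Phi|+|\nabla^2\Phi|\le C\Phi$. Hence
Lemma~\ref{lem:contact} applies with the plus sign and a radius
$\rho=\rho(N,\sigma)$, and gives $\partial_tu\le C(M+\|f\|_1)u$. This is a
contradiction if $\gamma$ is large, independently of $\varepsilon$. Therefore
$u<\Phi$ for every $\varepsilon>0$. \qed

\subsection{A Harnack inequality at infinity}

We must rule out that vacuum arrives from infinity, and that steep fronts escape
to infinity, as $t\to T$. Each of these facts is needed in the proof of the
other, so we prove them together.

\begin{Proposition}\label{prop:harnack}
{\rm(a)} For every $R>0$ we have $\inf\{u(x,t):|x|\le R,\ t<T\}>0$.

\noindent{\rm(b)} For every $\delta>0$ there are $R_\delta$ and $A$ such that
\eqref{eq:harnack} holds whenever $|x|\ge R_\delta$, $y\in\ren$ and $t<T$.
\end{Proposition}

\noindent{\it Proof.} {\sc Step 1:} \emph{The barriers.}
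Fix $\lambda\in(0,1)$ with $(1+\lambda)e^{\lambda T}\le1+\delta$. By
Lemma~\ref{lem:glaeser} there is $A_0\ge M$ such that
$$
f(y)\le(1+\lambda)f(x)+A_0|x-y|^2\quad\text{for all }x,y\in\ren.
$$
In this proof $C$ depends only on $N$, $\sigma$, $T$, $A_0$ and $\|f\|_1$.

We use three parameters, $\gamma>0$, $R\ge2$ and $\kappa\in(0,1)$, which will be
fixed in Steps 2 and 4. Given them, we put
$$
R_1=\langle R\rangle+\gamma T+(Me^{\gamma T})^{1/2},\qquad
d(x,t)=R_1-\gamma t-\langle x\rangle,
$$
and we take $k_0\ge2$ such that $k_0f>R_1^2$ in $\overline{B_{R_1}}$. Here we use
the positivity of $f$. Let $k\ge1+\lambda$ be a smooth function, equal to $k_0$
in $B_{R_1}$ and to $1+\lambda$ outside a large ball, such that
$$
|\nabla\log k|+|\nabla^2\log k|\le\kappa.
$$
Finally, let $U(x,t)=k(x)u(x,t)$.

Now fix $T'<T$. Choose $R_2\ge R_1$ such that
\begin{equation}\label{eq:R2}
k=1+\lambda\quad\text{and}\quad|\nabla Vu|<\frac{\lambda}{2N+2}
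\qquad\text{for }|x|\ge R_2-1,\ t\le T'.
\end{equation}
Let $\varepsilon>0$ be any number below the minimum of $U$ in
$\overline{B_{R_2}}\times[0,T']$. We claim that, for all $x,y\in\ren$ and
$t\le T'$,
\begin{align}
U(x,t)&>e^{-\gamma t}\,d(x,t)_+^2,\label{eq:F}\\
u(y,t)&<e^{\lambda t}\big(U(x,t)+\varepsilon+A_0|x-y|^2\big).\label{eq:H}
\end{align}
Both inequalities hold at $t=0$. The first can fail only if $|x|\le R_1$, and the
second only if $u(y,t)\ge\varepsilon$ and $|x-y|\le1$. These are compact sets.
Hence, if the claim is false, there is a first time $t\in(0,T']$ at which one of
the two becomes an equality. At that time both hold in the non-strict form. In
Steps 2--4 we work at this time and omit it from the notation.

\medskip
\noindent{\sc Step 2:} \emph{There is no equality in \eqref{eq:F}.}
Suppose that equality holds at $x$. Then $d=d(x)>0$, and $k$ is constant in
$B_d(x)$. In this ball $u$ is touched from below at $x$ by a multiple of
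$d(\cdot)^2$. Hence $|\nabla u(x)|\le2u(x)/d$, and
$$
u(x+z)-u(x)-z\cdot\nabla u(x)\ge-2u(x)|z|^2/d\quad\text{for }|z|\le d.
$$
Thus Lemma~\ref{lem:contact} applies with the minus sign and
$\rho=\frac\sigma4\min\{d,1\}$.

Since $\varepsilon\le U(x)\le d^2$ and $u\le M$, inequality \eqref{eq:H} gives
$$
u(x+z)\le C\min\{1,\rho^2+|z|^2\}.
$$
Together with the bound on the mass, this implies
$\Theta_\rho u(x)+|V_\rho u(x)|\le C$. The lemma then yields
$\partial_tu(x)\ge-C(1+1/d)\,u(x)$. But at a first contact
$\partial_tu(x)\le-\gamma(1+2/d)\,u(x)$. We fix $\gamma>C$ and reach a
contradiction.

\medskip
\noindent{\sc Step 3:} \emph{An equality in \eqref{eq:H} requires $R<|x|<R_2$.}
Suppose that equality holds at $(x,y)$, and let $r=|x-y|\le1$. By \eqref{eq:F}
and the choice of $R_1$ we have $U\ge M$ in $\overline{B_R}$, so $|x|>R$. The
contact conditions are
\begin{gather}
\nabla u(y)=e^{\lambda t}\nabla U(x)=2e^{\lambda t}A_0(y-x),\label{eq:grad}\\
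\lambda\,u(y)\le Q(u)(y)-e^{\lambda t}k(x)\,Q(u)(x).\label{eq:time}
\end{gather}
If $|x|\ge R_2$, then $k$ is constant near $x$, and the right-hand side of
\eqref{eq:time} equals
$$
-\big(Vu(y)-Vu(x)\big)\cdot\nabla u(y)-u(y)\Ls u(y)+e^{\lambda t}U(x)\Ls u(x).
$$
We have $r|\nabla u(y)|\le2u(y)$, $e^{\lambda t}U(x)\le u(y)$ and
$|\Ls u|\le N|\nabla Vu|$. By \eqref{eq:R2}, the last expression is smaller than
$\lambda u(y)$, which is impossible. Hence $|x|<R_2$, and in particular
$\varepsilon\le U(x)$.

\medskip
\noindent{\sc Step 4:} \emph{There is no equality in \eqref{eq:H}.}
Define $a>0$ and $\ell\ge a$ by
$$
A_0a^2=U(x),\qquad \ell^2=a^2+r^2.
$$
The ratio $a/\ell$ may be arbitrarily small. From \eqref{eq:H} and the equality
at $(x,y)$,
\begin{equation}\label{eq:sizes}
e^{\lambda t}A_0\ell^2\le u(y)\le C\ell^2,\qquad \ell\le1,\qquad
u(x+z)\le C(a^2+|z|^2).
\end{equation}
Varying $y$ and $x$ separately in \eqref{eq:H}, we also get
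$$
u(y+z)-u(y)-z\cdot\nabla u(y)\le u(y)\frac{|z|^2}{\ell^2},\qquad
|\nabla u(y)|\le\frac{2u(y)}\ell,
$$
$$
u(x+z)\ge u(x)\,\frac{k(x)}{k(x+z)}\Big(1+\frac{2z\cdot(y-x)-|z|^2}{a^2}\Big).
$$
The factor that multiplies $u(x)$ equals $1$ at $z=0$. For $|z|\le a^2/\ell$, its
derivatives of order $i=1,2$ are bounded by a dimensional constant times
$(\ell/a^2)^i$. Therefore, for a small $\theta=\theta(N,\sigma)$,
Lemma~\ref{lem:contact} applies at $y$ with the plus sign and at $x$ with the
minus sign, with respective radii
$$
\rho_1=\theta\ell,\qquad\rho_2=\theta a^2/\ell\le\rho_1.
$$
We insert the two resulting bounds in \eqref{eq:time}, use \eqref{eq:grad} and
$k\nabla u=\nabla U-U\nabla\log k$, and divide by $u(y)$. This gives
\begin{equation}\label{eq:key}
\lambda\le C\Big(\frac{|V_{\rho_1}u(y)-V_{\rho_2}u(x)|}{\ell}+\kappa\,|V_{\rho_2}u(x)|
+\Theta_{\rho_1}u(y)+\frac{\rho_2}{\ell}\,\Theta_{\rho_2}u(x)\Big).
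\end{equation}

The scales larger than $\ell$ are controlled by
$$
J=\int_{\ren}\frac{u(x+z)}{(\ell+|z|)^{N+\sigma}}\,dz.
$$
Indeed, $r\le\ell$, so $|\nabla V_{\rho_1}u|\le CJ$ on the segment from $x$ to
$y$. Hence
$$
|V_{\rho_1}u(y)-V_{\rho_1}u(x)|\le C\ell J,\qquad
\Theta_{\rho_1}u(y)\le C(\ell^{2-\sigma}+J).
$$
For the intermediate scales we use $a^2=\ell\rho_2/\theta$. By \eqref{eq:sizes},
$u(x)\le C\ell\rho_2$, and $u(x+z)\le C\ell|z|$ for $\rho_2/2\le|z|\le\ell$.
Since $\sigma<2$,
$$
\rho_2^{1-\sigma}u(x)+\int_{\rho_2/2<|z|<\ell}\frac{u(x+z)}{|z|^{N+\sigma-1}}\,dz\le C\ell^{3-\sigma}.
$$
Consequently,
$$
|V_{\rho_1}u(x)-V_{\rho_2}u(x)|\le C\ell^{3-\sigma},\qquad
\rho_2\,\Theta_{\rho_2}u(x)\le C(\ell^{3-\sigma}+\ell J).
$$
As in Step 2, $|V_{\rho_1}u(x)|\le C$, and therefore $|V_{\rho_2}u(x)|\le C$.
Thus \eqref{eq:key} becomes
$$
\lambda\le C(\ell^{2-\sigma}+J+\kappa).
$$

Let $\mu(R)=\sup\{u(z,\tau):|z|\ge R/2,\ \tau<T\}$. Since $|y|\ge R-1\ge R/2$, we
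have $A_0\ell^2\le\mu(R)$. Splitting $J$ at $|z|=R/2$ and using
\eqref{eq:sizes},
$$
J\le C\int_0^\infty\frac{\min\{\xi^2,\mu(R)\}}{\xi^{1+\sigma}}\,d\xi+CR^{-\sigma}
\le C\mu(R)^{1-\sigma/2}+CR^{-\sigma}.
$$
We arrive at
$$
\lambda\le C\big(\mu(R)^{1-\sigma/2}+R^{-\sigma}+\kappa\big).
$$
By Lemma~\ref{lem:decay}, this is false if $\kappa$ is small and $R$ is large.
The claim is proved.

\medskip
\noindent{\sc Step 5:} \emph{Conclusion.}
The choices of $\gamma$, $\kappa$ and $R$, and hence that of $k$, do not depend
on $T'$ or $\varepsilon$. We let $\varepsilon\to0$ and then $T'\to T$. Inequality
\eqref{eq:F} gives $u\ge M/k_0$ in $B_R\times[0,T)$. As $R$ can be taken
arbitrarily large, this proves (a). Inequality \eqref{eq:H}, used where
$k(x)=1+\lambda$, proves (b). \qed

\subsection{Uniform continuity}

On bounded sets the equation is now known to be uniformly parabolic. We use a
modulus of continuity with a very small H\"older exponent, as in \cite{CTV}. The
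variable diffusivity is handled as in \cite{DKRT}.

\begin{Proposition}\label{prop:cont}
Let $H=M+\|\nabla f\|_\infty$. For every $\varepsilon>0$ there is
$\alpha\in(0,1)$ such that
$$
u(y,t)-u(x,t)<\varepsilon+H|x-y|^\alpha\quad\text{for all }x,y\in\ren,\ t<T.
$$
\end{Proposition}

\noindent{\it Proof.} Let $\alpha\le\frac12\min\{1,\sigma\}$ and
$\omega(r)=\varepsilon+Hr^\alpha$. The inequality holds at $t=0$, and it can fail
only if $u(y,t)\ge\varepsilon$ and $0<|x-y|<1$. By Lemma~\ref{lem:decay}, such
points $x$, $y$ lie in a ball that does not depend on $t$ or $\alpha$. By
Proposition~\ref{prop:harnack}, $u\ge m>0$ in this ball for $t<T$.

Suppose that there is a first contact, at $(x,y,t)$. Put $r=|x-y|$ and
$\omega=\omega(r)=u(y)-u(x)\le M$. The function $h(z)=u(y+z)-u(x+z)$ attains its
maximum $\omega$ at $z=0$. We compare all the terms in the equation with
$D=\Ls h(0)$. The constants below depend only on $N$ and $\sigma$.

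\medskip
\noindent(i) \emph{$D\ge c\,\omega r^{-\sigma}$.} We use \eqref{eq:max} with
$2^{-j}=pr$, $p\ge1$. Since $\nabla\eta_j$ has zero mean,
$$
|\eta_j*h(0)|\le r\,\|\nabla\eta_j*u\|_\infty\le C\,\omega(pr)/p\le Cp^{-1/2}\omega.
$$
This is at most $\omega/2$ for a fixed large $p$.

\medskip
\noindent(ii) \emph{$|Vu(y)-Vu(x)|\le CrD$.} We have $Vu(y)-Vu(x)=Vh(0)$ and
$$
|(V-V_r)h(0)|\le C\int_{|z|<r}\frac{h(0)-h(z)}{|z|^{N+\sigma-1}}\,dz\le CrD.
$$
The kernel of $\nabla V_r$ is integrable and has zero mean. Hence, by (i),
$$
|V_rh(0)|\le r\,\|\nabla V_ru\|_\infty\le Cr\int_{|z|>r/2}\frac{\omega(|z|)}{|z|^{N+\sigma}}\,dz
\le C\omega r^{1-\sigma}\le CrD.
$$

\noindent(iii) \emph{$\Ls u(y)\ge-C\alpha D$.} By the contact condition and the
concavity of $\xi\mapsto\xi^{2\alpha/\sigma}$,
$$
u(z)-u(y)\le H\big(|z-x|^\alpha-r^\alpha\big)
\le\frac{2\alpha}\sigma\,Hr^\alpha\Big(\frac{|z-x|^{\sigma/2}}{r^{\sigma/2}}-1\Big)
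\quad\text{for all }z,
$$
with equality at $z=y$. Therefore $\Ls u(y)\ge-C\alpha\,\omega r^{-\sigma}$, and
we use (i).

\medskip
Finally, $\nabla u(x)=\nabla u(y)$ and $r|\nabla u(y)|\le\alpha\omega$. At a first
contact we thus have
\begin{align*}
0\le\partial_tu(y)-\partial_tu(x)
&=-\big(Vu(y)-Vu(x)\big)\cdot\nabla u(y)-u(x)D-\omega\,\Ls u(y)\\
&\le(C\alpha M-m)\,D.
\end{align*}
Since $D>0$, this is false if $\alpha<m/(CM)$. \qed

\subsection{Global solutions}

\noindent{\it Proof of Theorem~\ref{th:global}.} Let $u$ be the solution given by
Proposition~\ref{prop:local}, and suppose that its maximal time $T$ is finite.
Take $\delta$ from Proposition~\ref{prop:criterion}. By
Proposition~\ref{prop:harnack}, inequality \eqref{eq:harnack} holds for
$|x|\ge R_\delta$, and $u\ge m>0$ in $B_{R_\delta}\times[0,T)$.

We apply Proposition~\ref{prop:cont} with $\varepsilon=\delta m/2$. There is $A_1$
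such that $Hr^\alpha\le\varepsilon+A_1r^2$ for all $r\ge0$. Hence, for
$|x|<R_\delta$,
$$
u(y,t)\le u(x,t)+2\varepsilon+A_1|x-y|^2\le(1+\delta)u(x,t)+A_1|x-y|^2.
$$
Thus \eqref{eq:harnack} holds for all $x,y\in\ren$ and $t<T$, with a fixed
constant. By Proposition~\ref{prop:criterion}, $u$ is bounded in $C^\beta$ on
$[0,T)$. This contradicts Proposition~\ref{prop:local}, so $T=\infty$.

We have proved existence and (ii). Assertions (i), (iii) and (iv) follow from
Theorem~\ref{th:stability}, formula \eqref{eq:flow} and
Theorem~\ref{th:interior}, respectively.

If all the derivatives of $f$ are bounded, the above applies for every $\beta$.
Then all the space derivatives of $u$ and $v=Vu$ are bounded on bounded time
intervals. Moreover,
$$
\partial_tu=-\nabla\cdot(uv),\qquad\partial_tv=-V\big(\nabla\cdot(uv)\big).
$$
The operator $F\mapsto V(\nabla\cdot F)$ has a symbol that is smooth away from the
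origin and homogeneous of degree $\sigma>0$. It therefore maps
$\Cz^{\beta+\sigma}$ into $\Cz^\beta$. Differentiating the two equations
repeatedly in time, we obtain (v). \qed

\noindent{\it Proof of Theorem~\ref{th:zero}.} Let $f=e^{-|x|^2}$, and let $u>0$
be the corresponding global classical solution. Consider the data
$f_n=(1-e^{-n|x|^2})f$. Suppose that, for infinitely many $n$, there is a global
classical solution $u_n$ with datum $f_n$. By uniqueness $u_n$ is radial, so
$Vu_n(0,t)=0$, and \eqref{eq:flow} gives $u_n(0,1)=0$.

By Theorem~\ref{th:stability}, $u_n$ coincides with the solution in
Theorem~\ref{th:known}. Hence the functions $u_n(\cdot,1)$ are equicontinuous in
$B_1$. As $f_n\to f$ in $L^1\cap L^2\subset\dot H^{-s}$,
Theorem~\ref{th:stability} also shows that $u_n(\cdot,1)\to u(\cdot,1)$ in
$\dot H^{-s}$. It follows that $u(0,1)=0$, a contradiction. Thus $f_n$ has the
required property for all large $n$. \qed

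\section{A system of repelling particles}\label{sec:particles}

Let $\Gamma(x)=c\,|x|^{2s-N}$ be the kernel of $(-\Delta)^{-s}$, so that
$K=-\nabla\Gamma$. Consider $n$ particles, initially at distinct points, that move
according to
$$
x_i'(t)=\frac1n\sum_{k\ne i}K\big(x_i(t)-x_k(t)\big),\qquad i=1,\dots,n.
$$
Their empirical measure is $\mu_n(t)=\frac1n\sum_i\delta_{x_i(t)}$. For a
probability density $f$, the initial modulated energy is
$$
F_n=\iint_{x\ne y}\Gamma(x-y)\,d(\mu_n(0)-f)(x)\,d(\mu_n(0)-f)(y).
$$
The following statement is contained in \cite[Theorem 1]{Serfaty}. Suppose that
\eqref{eq:main} has a solution such that $u$, $\nabla u$ and $\nabla Vu$ are
bounded in $\ren\times[0,T]$. If $\mu_n(0)\to f$ weakly and $F_n\to0$, then
$\mu_n(t)\to u(\cdot,t)$ weakly for every $t\le T$. By Theorem~\ref{th:global},
the hypothesis on $u$ is satisfied for every $T$, and we obtain the following
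result.

\begin{Theorem}
Let $f\in C^\beta$, $\beta>2$, be a positive probability density, and let $u$ be
the global classical solution to problem \eqref{eq:main}. If $\mu_n(0)\to f$
weakly and $F_n\to0$, then $\mu_n(t)\to u(\cdot,t)$ weakly for every $t\ge0$.
\end{Theorem}

\section*{Appendix: Glaeser's inequality}
\renewcommand{\theLemma}{A.\arabic{Lemma}}
\setcounter{Lemma}{0}

We have used a form of Glaeser's inequality \cite{Glaeser}. It also shows that
\eqref{eq:harnack} is necessary, and not only sufficient, for a solution to stay
bounded in $C^\beta$.

\begin{Lemma}\label{lem:glaeser}
Let $g\ge0$ be of class $C^2$ in $\ren$, and let $0<\delta\le1$. Then
$$
g(x+z)\le(1+\delta)\,g(x)+\delta^{-1}\|\nabla^2g\|_\infty\,|z|^2\quad\text{for all }x,z\in\ren.
$$
\end{Lemma}

\noindent{\it Proof.} Let $m=\|\nabla^2g\|_\infty$. Taylor's formula and the
inequality $g(x-z/\delta)\ge0$ give
$z\cdot\nabla g(x)\le\delta g(x)+m|z|^2/(2\delta)$. It remains to insert this in
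$g(x+z)\le g(x)+z\cdot\nabla g(x)+m|z|^2/2$. \qed

\end{document}
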